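# A Short Proof of the Truncation Basis Theorem for Barycentric Subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backman and Castillo proved that the face truncations of a simple polytope form a polytopal basis for the barycentric subdivision of its normal fan, and that their Minkowski sum has this subdivision as its normal fan. We give a short, self-contained proof based on a closed formula for the support function of a truncation. The proof covers the deep, integral, and flat versions of the theorem and its extension to building sets, without using nestohedra or nested sets. It also removes the hypothesis that the truncations be small: every choice of depths up to the deep truncations gives a basis, with one explicit exception.

## 1. Introduction

The **deformation cone** of a complete fan consists of the polytopes whose support functions are linear on each cone of the fan. A **polytopal basis** is a family of such polytopes in which all the others have a unique signed Minkowski expansion. The classical example, due to Danilov–Koshevoy [DK] and Ardila–Benedetti–Doker [ABD], is the basis of standard simplices for the braid fan.

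The braid fan is obtained by barycentrically subdividing the normal fan of a simplex. Backman–Castillo [BC] replaced the simplex by an arbitrary simple polytope $\mathsf S$, and the standard simplices by the truncations of $\mathsf S$ along single faces. Our proof of their theorem rests on one observation:

> **Truncating a face at depth $\epsilon$ adds $\epsilon$ times a minimum of coordinates to the support function.**

The coordinates are the coefficients of a vector with respect to the facet normals of $\mathsf S$, and the minimum runs over the facets containing the face.

Informally, a truncation is **shallow** if the cutting hyperplane stops before it reaches a vertex outside the face, and **deep** if it stops at the first such vertex. A deep truncation is **flat** if it creates no new vertices. An **omnitruncation** shallowly truncates all proper faces in succession, smaller faces first. Sections 3 and 4 give the precise definitions. The following is the main theorem of [BC] (Theorem 1.1 there, with its full form in Theorem 4.35).

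**Theorem 1.1** (see Theorem 4.2). *Let $\mathsf S\subset\mathbb R^n$ be a simple $n$-polytope having $0$ as an interior point, and let $\Psi$ be the barycentric subdivision of its normal fan.*

1. *For small $\epsilon>0$, the depth-$\epsilon$ truncations of the nonempty proper faces are a polytopal basis for $\Psi$. Their Minkowski sum has the same normal fan as an omnitruncation of $\mathsf S$.*
2. *The deep truncations together with $\mathsf S$ are a polytopal generating set.*
3. *If $\mathsf S$ is smooth, the depth-$1$ truncations together with $\mathsf S$ are an integral polytopal generating set.*
4. *If $\mathsf S$ is smooth and its edges have lattice length $1$, the deep truncations are flat and are a polytopal basis.*

We prove more. Each face may be given its own depth, shallow or deep, and the result is a basis unless $\mathsf S$ is a simplex and all of its facet truncations are deep.

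Building sets, which go back to De Concini–Procesi [DP] and Feichtner–Kozlov [FK], describe partial barycentric subdivisions. The corresponding result of [BC] (Theorems 1.2 and 5.17, and Proposition 5.9) needs only one further lemma.

**Theorem 1.2** (see Theorem 5.2). *Theorem 1.1 remains true when only the faces in a building set are truncated and only their normal cones are subdivided.*

In [BC], the compatibility of the truncations with $\Psi$ and the normal fan of their sum come from Proposition 5.5 and Corollary 5.6. These transplant each cone into the normal fan of a simplex and invoke the theorem of Feichtner–Sturmfels [FS] and Postnikov [P] on nestohedra. Deep and flat truncations are treated by separate arguments (Lemma 3.5 and Proposition 3.9), and the duality with stellar subdivision is quoted (Lemma 3.4). Here the compatibility is visible from the formula, and the normal fan of the sum is a formal consequence of the basis property. The deep, flat, and stellar statements all come from the computation that proves the formula. The indecomposability results of [BC] are not treated here.

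Two steps are taken from [BC]. One is the triangularity argument of their Lemma 4.33, which follows Backman–Eur–Simpson [BES]. The other is the linear relation (4) below, from the proof of their Corollary 4.21. Their Remark 4.34 also records the values of our formula on the rays of $\Psi$ for smooth $\mathsf S$ and depth $1$.

Minima of coordinates are classical. They are the support functions of the standard simplices, and they give the Möbius expansion of the Lovász extension [Lo]. On a smooth fan they are the order functions of ideals of orbit closures [KKMS], and Li [Li, Theorem 1.3] proved an algebro-geometric counterpart of the Minkowski sum statement. Earlier realizations of truncated permutahedra and cubes as Minkowski sums appear in [I] and [D+].

## 2. Preliminaries

We use only textbook facts about polytopes and fans, for which see [Zi].

The **support function** of a polytope $\mathsf Q$ is $h_{\mathsf Q}(w)=\min_{y\in\mathsf Q}w\cdot y$. It determines $\mathsf Q$ and is additive under Minkowski sums. We write $\Sigma(\mathsf Q)$ for the inner normal fan.

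Let $\Gamma$ be a complete simplicial fan with a chosen generator on each ray, and let $\operatorname{PL}(\Gamma)$ be the space of functions that are linear on each cone. Every vector has a unique **expansion** as a nonnegative combination of the generators in which those with positive coefficient span a cone of $\Gamma$. The coefficient of a fixed generator is its **Courant function**. The Courant functions are a basis of $\operatorname{PL}(\Gamma)$, dual to evaluation at the generators.

If $h_{\mathsf Q}\in\operatorname{PL}(\Gamma)$, then on each maximal cone $\sigma$ we have $h_{\mathsf Q}(w)=w\cdot p_\sigma$ for a vertex $p_\sigma$ of $\mathsf Q$. In this case $\Sigma(\mathsf Q)=\Gamma$ if and only if the $p_\sigma$ are pairwise distinct.

**Definition 2.1.** A family of polytopes is a **polytopal basis** (respectively, **generating set**) for $\Gamma$ if its support functions are a basis (respectively, spanning set) of $\operatorname{PL}(\Gamma)$. It is **integral** if they generate the group $\operatorname{PL}_{\mathbb Z}(\Gamma)$ of functions given on each cone by an integer vector.

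We call $\Gamma$ **unimodular** if the generators of each maximal cone are a basis of $\mathbb Z^n$. The Courant functions are then a $\mathbb Z$-basis of $\operatorname{PL}_{\mathbb Z}(\Gamma)$.

**Definition 2.2.** Let $\sigma\in\Gamma$ have generators $g_1,\dots,g_k$ with sum $g$. The **stellar subdivision** at $\sigma$ cuts each cone containing $\sigma$ into $k$ pieces, the $j$-th obtained by replacing $g_j$ with $g$. Cones not containing $\sigma$ are kept.

Stellar subdivision preserves unimodularity. It changes expansions by the rule
$$\sum_j c_jg_j=t\,g+\sum_j(c_j-t)\,g_j,\qquad t=\min_j c_j, \tag{1}$$
so the $j$-th piece is the region where $c_j$ is smallest.

**Notation.** From now on,
$$\mathsf S=\{y\in\mathbb R^n:\ell_i(y)\ge0\text{ for }1\le i\le m\},\qquad \ell_i(y)=u_i\cdot y-b_i,$$
is a simple $n$-polytope with facets $\mathsf F_1,\dots,\mathsf F_m$ and normal fan $\Sigma$. For rational $\mathsf S$ we take the $u_i$ primitive, although their lengths matter only in the statements about smooth polytopes.

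Let $\mathcal K$ be the collection of nonempty sets $I$ for which $\mathsf F_I=\bigcap_{i\in I}\mathsf F_i$ is nonempty. It indexes the nonempty proper faces of $\mathsf S$. The normal cone of $\mathsf F_I$ is $\sigma_I=\operatorname{Cone}\{u_i:i\in I\}$. Let $x_1,\dots,x_m$ be the Courant functions of $\Sigma$, and for $I\in\mathcal K$ put
$$u_I=\sum_{i\in I}u_i,\qquad \ell_I=\sum_{i\in I}\ell_i,\qquad \mu_I=\min_{i\in I}x_i .$$
We shorten the subscript $\{i\}$ to $i$. Since $h_{\mathsf S}(u_i)=b_i$ and $w=\sum_i x_i(w)u_i$, we have
$$h_{\mathsf S}=\sum_i b_ix_i,\qquad w\cdot y-h_{\mathsf S}(w)=\sum_i x_i(w)\,\ell_i(y). \tag{2}$$

## 3. Truncations

### 3.1. Shallow and deep truncations

The **truncation** of $\mathsf F_I$ at depth $\epsilon>0$ is
$$\mathsf T_I(\epsilon)=\{y\in\mathsf S:\ell_I(y)\ge\epsilon\}.$$
A **neighbor** of $\mathsf F_I$ is a vertex outside $\mathsf F_I$ that is joined to it by an edge. Let $\delta_I$ be the least value of $\ell_I$ at a neighbor. The truncation is **shallow** if $\epsilon<\delta_I$ and **deep** if $\epsilon=\delta_I$.

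From any vertex outside $\mathsf F_I$, an edge path on which $\ell_I$ decreases leads to $\mathsf F_I$, and it passes through a neighbor. Hence
$$\ell_I(v)\ge\delta_I\quad\text{for every vertex }v\notin\mathsf F_I. \tag{3}$$

**Lemma 3.1.** *Let $I\in\mathcal K$, let $0<\epsilon\le\delta_I$, and put $\mathsf T=\mathsf T_I(\epsilon)$.*

1. *We have $h_{\mathsf T}=h_{\mathsf S}+\epsilon\,\mu_I$.*
2. *$\mathsf T$ is the convex hull of the vertices of $\mathsf S$ outside $\mathsf F_I$ and the points with $\ell_I=\epsilon$ on the edges from $\mathsf F_I$ to its neighbors.*
3. *If $\epsilon<\delta_I$, then $\Sigma(\mathsf T)$ is the stellar subdivision of $\Sigma$ at $\sigma_I$.*

*Proof.* Fix $w$. For every $y\in\mathsf T$, equation (2) gives
$$w\cdot y-h_{\mathsf S}(w)=\sum_i x_i(w)\ell_i(y)\ \ge\ \mu_I(w)\,\ell_I(y)\ \ge\ \epsilon\,\mu_I(w).$$
We find a point of $\mathsf T$ attaining equality. Choose a vertex $v=\mathsf F_V$ with $w\in\sigma_V$, so that $x_i(w)=0$ for $i\notin V$.

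- If $I\not\subseteq V$, then $\mu_I(w)=0$. The vertex $v$ lies in $\mathsf T$ by (3), and it attains equality.
- If $I\subseteq V$, choose $k\in I$ with $x_k(w)=\mu_I(w)$, and take the edge at $v$ that leaves $\mathsf F_k$. On this edge $\ell_j=0$ for $j\in V\setminus\{k\}$, so $\ell_I=\ell_k$. Its other end is a neighbor of $\mathsf F_I$, so it contains a point $y_{v,k}$ with $\ell_k=\epsilon$. This point lies in $\mathsf T$ and attains equality.

This proves item 1. It also proves item 2, because every linear functional attains its minimum over $\mathsf T$ at one of the points found.

The point found depends only on the choice of a maximal cone of the stellar subdivision containing $w$. This cone is $\sigma_V$ in the first case and the $k$-th piece of $\sigma_V$ in the second. If $\epsilon<\delta_I$, the points $y_{v,k}$ lie in the relative interiors of different edges. Different maximal cones therefore receive different points, which proves item 3. ∎

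### 3.2. Flat truncations

The deep truncation of $\mathsf F_I$ is **flat** if it is the convex hull of the vertices of $\mathsf S$ outside $\mathsf F_I$. The polytope $\mathsf S$ is **smooth** if its vertices are integral and the primitive edge directions at each vertex are a basis of $\mathbb Z^n$. The normals $u_j$ at that vertex are then the dual basis. Thus for smooth $\mathsf S$ the fan $\Sigma$ is unimodular, and the $b_i$ and $\delta_I$ are integers.

**Corollary 3.2.** *If $\mathsf S$ is smooth and its edges have lattice length $1$, then every $\delta_I$ equals $1$ and every deep truncation is flat.*

*Proof.* Let $v'$ be a neighbor of $\mathsf F_I$, adjacent to $v\in\mathsf F_I$. The edge from $v$ to $v'$ leaves exactly one facet $\mathsf F_k$ through $v$, and $k\in I$. Since $v'-v$ is primitive, the duality of the two bases gives $\ell_I(v')=u_k\cdot(v'-v)=1$. So $\delta_I=1$, and at depth $1$ the points in Lemma 3.1(2) are exactly the vertices outside $\mathsf F_I$. ∎

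## 4. Bases for barycentric subdivisions

### 4.1. Barycentric subdivisions

Order $\mathcal K$ so that every set precedes its proper subsets. The **barycentric subdivision** $\Psi$ is obtained from $\Sigma$ by stellar subdivision at the cones $\sigma_I$ in this order. Each $\sigma_I$ is still present at its turn, because no subset of $I$ has been used earlier. The cones of $\Psi$ are $\operatorname{Cone}\{u_J:J\in C\}$ for the chains $C$ in $\mathcal K$, and we use the $u_J$ as ray generators.

An **omnitruncation** is obtained by shallowly truncating what remains of each $\mathsf F_I$, in the same order. By Lemma 3.1(3) and induction, each intermediate polytope is simple and has the corresponding intermediate fan as its normal fan. Indeed, at the turn of $I$ no facet $\mathsf F_i$ with $i\in I$ has been moved, so what remains of $\mathsf F_I$ is the face with normal cone $\sigma_I$. Thus every omnitruncation has normal fan $\Psi$.

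**Lemma 4.1.** *The functions $\mu_I$, $I\in\mathcal K$, are a basis of $\operatorname{PL}(\Psi)$. If $\mathsf S$ is smooth, they are a $\mathbb Z$-basis of $\operatorname{PL}_{\mathbb Z}(\Psi)$.*

*Proof.* On the cone of a maximal chain $\{i_1\}\subset\{i_1,i_2\}\subset\cdots$ we have $x_{i_1}\ge\dots\ge x_{i_n}\ge0$, and the other $x_i$ vanish. So $\mu_I$ agrees there with a single $x_i$, and hence $\mu_I\in\operatorname{PL}(\Psi)$. The value $\mu_I(u_J)$ is $1$ if $I\subseteq J$ and $0$ otherwise. The matrix expressing the $\mu_I$ in the Courant functions of $\Psi$ is therefore integral and unitriangular. Finally, $\Psi$ is unimodular when $\mathsf S$ is smooth. ∎

### 4.2. The truncation basis

**Theorem 4.2.** *Suppose that $0$ is an interior point of $\mathsf S$. For each $I\in\mathcal K$ choose $0<\epsilon_I\le\delta_I$, and put $\mathsf T_I=\mathsf T_I(\epsilon_I)$.*

1. *The $\mathsf T_I$ together with $\mathsf S$ are a polytopal generating set for $\Psi$. If $\mathsf S$ is smooth, one may take every $\epsilon_I=1$, and the generating set is then integral.*
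2. *The $\mathsf T_I$ are a polytopal basis for $\Psi$, except precisely when $\mathsf S$ is a simplex and $\epsilon_i=\delta_i$ for every facet $\mathsf F_i$.*
3. *If the $\mathsf T_I$ are a basis, then every Minkowski sum $\sum_I\lambda_I\mathsf T_I$ with all $\lambda_I>0$ has normal fan $\Psi$.*
4. *If $\mathsf S$ is smooth and its edges have lattice length $1$, then the deep truncations have depth $1$, are flat, and are a polytopal basis for $\Psi$.*

*Proof.* **1.** We have $h_{\mathsf T_I}=h_{\mathsf S}+\epsilon_I\mu_I$ by Lemma 3.1, and $h_{\mathsf S}=\sum_i b_i\mu_i$ by (2). So these functions have the same span as the $\mu_I$. If $\mathsf S$ is smooth, then $\delta_I\ge1$ and $b_i\in\mathbb Z$, and at depth $1$ they also have the same $\mathbb Z$-span. Apply Lemma 4.1.

**2.** Consider the affine function $L=\sum_{i=1}^m\ell_i/\epsilon_i$. Since $\ell_i(0)=-b_i$, the same two identities give
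$$\sum_{i=1}^m\frac{\ell_i(0)}{\epsilon_i}\,h_{\mathsf T_i}=\bigl(L(0)-1\bigr)\,h_{\mathsf S}. \tag{4}$$
If $L(0)=1$, this is a nontrivial linear relation among the $h_{\mathsf T_i}$. Otherwise $\mathsf S$ can be dropped from the generating set, and the remaining $|\mathcal K|=\dim\operatorname{PL}(\Psi)$ polytopes are a basis.

Each vertex lies outside $m-n\ge1$ facets, so by (3) we have $L\ge m-n\ge1$ at each vertex. As $0$ is interior, $L(0)=1$ holds exactly when $L=1$ at every vertex. This requires $m=n+1$, so that $\mathsf S$ is a simplex. In a simplex, the value of $L$ at the vertex opposite $\mathsf F_i$ is $\delta_i/\epsilon_i$. The claim follows.

**3.** The support function of the sum lies in $\operatorname{PL}(\Psi)$. Suppose that it is given by the same linear function on two different maximal cones $\sigma$ and $\sigma'$. Let $p_I$ and $p_I'$ be the vertices of $\mathsf T_I$ belonging to these cones, so that $\sum\lambda_Ip_I=\sum\lambda_Ip'_I$. For $w\in\sigma$ we have $w\cdot p_I\le w\cdot p'_I$ for all $I$, and summing shows that each is an equality. As $\sigma$ is full-dimensional, $p_I=p_I'$.

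Since the $h_{\mathsf T_I}$ span, every function in $\operatorname{PL}(\Psi)$ is then given by the same linear function on $\sigma$ and $\sigma'$. This fails for the Courant function of a ray of $\sigma'$ that is not in $\sigma$.

**4.** Corollary 3.2 gives the depth and the flatness. Each $\ell_i(0)$ is a positive integer, so $L(0)\ge m>1$, and the proof of item 2 gives the basis. ∎

Theorem 1.1(1) follows from items 2 and 3 for any $0<\epsilon<\min_I\delta_I$. Parts (2) and (3) of that theorem follow from item 1, and part (4) is item 4.

## 5. Building sets

A **building set** is a collection $\mathcal B\subseteq\mathcal K$ that contains all singletons, and that contains $I\cup J$ whenever $I,J\in\mathcal B$ intersect and $I\cup J\in\mathcal K$.

Order $\mathcal B$ so that every set precedes its proper subsets. Restricting the two constructions of Section 4.1 to $\mathcal B$ gives a fan $\Gamma_{\mathcal B}$ and a **$\mathcal B$-truncation** of $\mathsf S$. By the same induction, $\Gamma_{\mathcal B}$ is the normal fan of every $\mathcal B$-truncation. It is simplicial with ray generators $u_J$, $J\in\mathcal B$, and it is unimodular if $\mathsf S$ is smooth.

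Let $t_J$ denote the Courant functions of $\Gamma_{\mathcal B}$. For a simplex, the expansion $w=\sum_J t_J(w)u_J$ is Zelevinsky's nested expansion [Ze, Theorem 5.1]. Sums of the kind in the next lemma appear as ring generators in [Y] and [BES].

**Lemma 5.1.** *For every $I\in\mathcal B$,*
$$\mu_I=\sum_{J\in\mathcal B,\ J\supseteq I}t_J .$$
*Consequently the $\mu_I$, $I\in\mathcal B$, are a basis of $\operatorname{PL}(\Gamma_{\mathcal B})$, and a $\mathbb Z$-basis of $\operatorname{PL}_{\mathbb Z}(\Gamma_{\mathcal B})$ if $\mathsf S$ is smooth.*

*Proof.* Fix $w$ and evaluate all functions there. By rule (1), the $t_J$ are computed as follows. Start with $r_i=x_i$. For each $J\in\mathcal B$ in turn, set $t_J=\min_{j\in J}r_j$ and subtract $t_J$ from every $r_j$ with $j\in J$. Each $r_i$ stays nonnegative, never increases, and is zero after the step $\{i\}$. Therefore
$$x_i=\sum_{J\ni i}t_J. \tag{5}$$
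This gives $\mu_I\ge\sum_{J\supseteq I}t_J\ge0$, so we may assume that $\mu_I>0$.

Call $J\in\mathcal B$ *partial* if $t_J>0$ and $J$ meets $I$ without containing it. By (5), it suffices to find $k\in I$ that lies in no partial set, since then $x_k=\sum_{J\supseteq I}t_J$.

Let $U$ be the union of $I$ and all partial sets. By (5) and the assumption $\mu_I>0$, the set $U$ is contained in $\{i:x_i>0\}\in\mathcal K$. Adjoining the partial sets to $I$ one at a time therefore shows that $U\in\mathcal B$. After the step $U$ we have $r_k=0$ for some $k\in U$. A partial set $J$ is a proper subset of $U$, so its step comes later, and $t_J>0$ forces $k\notin J$. Hence $k$ lies in no partial set, and so $k\in I$.

This proves the identity, which is an integral unitriangular change of basis from the $t_J$. ∎

**Theorem 5.2.** *For every building set $\mathcal B$, Theorem 4.2 holds with $\mathcal B$ in place of $\mathcal K$ and $\Gamma_{\mathcal B}$ in place of $\Psi$.*

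*Proof.* The proof of Theorem 4.2 used only three properties of $\mathcal K$ and $\Psi$: the index set contains the singletons, the fan is complete and simplicial, and Lemma 4.1 holds. Use Lemma 5.1 in place of Lemma 4.1. ∎

**Remark 5.3.** Translating $\mathsf S$ only translates its truncations. Thus a positive Minkowski sum of shallow truncations, one for each member of $\mathcal B$, has normal fan $\Gamma_{\mathcal B}$ wherever the origin lies. Working inside the affine hull extends this to simple polytopes that are not full-dimensional, as in [BC, Proposition 5.9].
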